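\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Adjacencies of rational surface singularities]{On the adjacencies of rational surface singularities with non-reduced fundamental cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laufer showed that the adjacencies on the Artin component of a rational surface singularity can be read off from the dual graph when the fundamental cycle is almost reduced. We prove that without this hypothesis the problem is universal: every system of polynomial equations over $\mathbb{Z}$ occurs as the condition for an adjacency. This holds both on the Artin component and for arbitrary deformations. In particular the adjacencies on the Artin component are not determined by the dual graph, and it is NP-hard to decide whether some singularity with one given graph deforms to a singularity with another.
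\end{abstract}
\maketitle

\section{Introduction}

A basic question in deformation theory is which singularities occur on the fibres near a given one. For a rational double point, Grothendieck's theorem says that they correspond to the subdiagrams of the Dynkin diagram. For other rational surface singularities the natural setting for such a result is the \textit{Artin component}, over which the versal deformation has a simultaneous resolution after base change, see \cite{Ar}. The adjacencies on this component were studied by Laufer \cite{La} and Wahl \cite{Wa2}.

A positive cycle on the minimal resolution is a \textit{positive root} if it has arithmetic genus zero. It is \textit{almost reduced} if it is reduced on the curves of self-intersection less than $-2$. Laufer's theorem \cite[Theorem 3.12]{La}, in the form given by Stevens \cite[Theorem 3.5]{St}, concerns positive roots $D_1,\dots,D_m$ whose sum is an almost reduced positive root. If no other collection of $m$ positive roots generates them over $\N$, then they are the classes of the exceptional curves in a deformation of the resolution. If the fundamental cycle is almost reduced, all adjacencies on the Artin component arise in this way. No description has been known for general fundamental cycles.

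In section \ref{construction} we attach a pair of graphs to a system of polynomial equations. Using these graphs we prove the following.

\begin{theorem*}
Let $V\subset\C^n$ be the zero set of finitely many polynomials with integer coefficients. One can construct in polynomial time a rational graph $\Gamma$, a graph $\Gamma'$, and an analytic invariant $\varphi(X)\in\C^n$ of the singularities $X$ with graph $\Gamma$, such that $\varphi$ takes every value and the following are equivalent for $v\in\C^n$:
\begin{enumerate}
\item $v\in V$;
\item some $X$ with $\varphi(X)=v$ is adjacent to $\Gamma'$;
\item some $X$ with $\varphi(X)=v$ is adjacent to $\Gamma'$ on the Artin component.
\end{enumerate}
The components of $\Gamma'$ have reduced fundamental cycle. One may require in addition either that $\Gamma'$ is connected, or that all coefficients of the fundamental cycle of $\Gamma$ are at most $3$.
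\end{theorem*}

Thus the problem of describing the adjacencies on the Artin component by means of the graph has a negative solution. The answer depends on the analytic moduli. Moreover, deciding whether a given adjacency occurs for some value of the moduli is at least as hard as deciding whether a system of polynomial equations has a complex solution.

Dependence on moduli is known in related settings. Pham \cite{Ph} found it for plane curves. Ro\'e \cite{Ro} showed that Enriques diagrams do not stratify the variety of clusters, see also \cite{AR}. De Jong and van Straten \cite[Section 6]{JS} related the smoothing components of certain singularities with reduced fundamental cycle to configurations of lines. On the Artin component of these singularities Laufer's theorem applies, so we need a different source of equations, and we use critical values of cubic polynomials. The deformation theory of \cite{JS} is essential for the implication from (2) to (1). The form of the statement, and the reduction of equations to elementary ones with a large shift of the variables, are modelled on the universality theorems of Mn\"ev, Shor and Vakil \cite{Mn}, \cite{Sh}, \cite{Va}.

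\section{Notation and preliminaries}

\subsection{Adjacencies}

We work with complex analytic germs, and $\N$ includes $0$. The graph of a rational singularity is the dual graph of its minimal resolution. The \textit{weight} of a vertex is minus the self-intersection of the corresponding curve.

Let $\Gamma'$ be a possibly disconnected graph. We say that $X$ is \textit{adjacent} to $\Gamma'$ if it has a one-parameter deformation whose fibres $X_t$, $t\neq0$, contain distinct singular points whose graphs are the components of $\Gamma'$. The adjacency is \textit{on the Artin component} if the deformation can be chosen with a simultaneous resolution. Recall that every deformation of the minimal resolution of a rational singularity blows down to a deformation of the singularity, see \cite[Section 1]{Wa1}. We make finite base changes in $t$ whenever convenient.

\subsection{Clusters and sandwiched singularities}\label{clusters}

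We refer to \cite{CA} for infinitely near points. A \textit{cluster} $K$ is a finite set of proper or infinitely near points of a smooth surface which contains the predecessors of each of its points. Blow up all points of $K$. Let $e_p$ and $E_p$ be the total and the strict transform of the exceptional curve of $p$, and let $\Pi(p)\subset K$ be the set of points proximate to $p$. Then $E_p=e_p-\sum_{q\in\Pi(p)}e_q$. Hence $E_p$ has weight $1+|\Pi(p)|$, and
\begin{equation}\label{int}
E_p\cdot E_q=[p\in\Pi(q)]+[q\in\Pi(p)]-|\Pi(p)\cap\Pi(q)|\qquad(p\neq q).
\end{equation}
Here a bracket is $1$ if the statement inside holds, and $0$ otherwise.

Suppose that $K$ lies over the origin of $\C^2$. Call $\tau\in K$ \textit{terminal} if $\Pi(\tau)=\emptyset$, and assume that each terminal curve $E_\tau$ meets exactly one other exceptional curve. The union $E$ of the non-terminal curves contracts to a rational singularity $X(K)$, which is called \textit{sandwiched}. Every singularity with the same graph is of the form $X(K')$ for a cluster $K'$ with the same proximity relations. One obtains $K'$ by attaching the terminal $(-1)$-curves to the resolution and blowing down, see \cite[Section II.1]{Sp}.

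For each terminal $\tau$, choose a smooth germ transversal to $E_\tau$ at a general point, and let $C_\tau$ be its image in $\C^2$. Let $v^0_\tau\in\N^K$ be the vector of multiplicities of $C_\tau$. Note that $v^0_\tau(p)$ is also the coefficient of $E_\tau$ in $e_p$. For vectors we write $|v|$ for the sum of the entries and $v\cdot v'$ for the standard scalar product.

De Jong and van Straten \cite[Theorem 4.4]{JS} prove that every one-parameter deformation of $X(K)$ comes from a $\delta$-constant deformation of the curve $\bigcup C_\tau$, decorated with the numbers $|v^0_\tau|$. See also \cite[Section 5]{St}. We use this result in the following form.

\begin{theorem}[de Jong--van Straten]\label{dJvS}
Let $X_t$ be a one-parameter deformation of $X(K)$. There are a $\delta$-constant deformation $\bigcup C_{\tau,t}$ of $\bigcup C_\tau$ and, for small $t\neq0$, a cluster $K_t$ of points on $\bigcup C_{\tau,t}$, with the following properties. The multiplicity vectors $v_\tau\in\N^{K_t}$ of the curves $C_{\tau,t}$ satisfy
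\begin{equation}\label{gram}
|v_\tau|=|v^0_\tau|,\qquad v_\tau\cdot v_{\tau'}=v^0_\tau\cdot v^0_{\tau'}\qquad\text{for all }\tau,\tau'.
\end{equation}
The exceptional curves of the minimal resolution of $X_t$ are the $E_p$, $p\in K_t$, for which
\begin{equation}\label{bal}
v_\tau(p)=\sum_{q\in\Pi(p)}v_\tau(q)\qquad\text{for all }\tau.
\end{equation}
\end{theorem}

The cluster $K_t$ is that of the embedded resolution of the deformed decorated curve. By Noether's formulas, (\ref{gram}) says that the decorations, the $\delta$-invariants and the intersection numbers are constant. After a base change the points of $K_t$ depend holomorphically on $t$, their multiplicities and proximities are constant for $t\neq0$, and their images in $\C^2$ tend to the origin. We call $E_p$ \textit{balanced} if (\ref{bal}) holds.

\subsection{Sunflowers}

There is an absolute constant $\kappa$ with the following property. Among any $\kappa$ vectors with entries in $\N$ and sum at most $12$, there are $14$ of the form $m+\pi_1,\dots,m+\pi_{14}$, where $m,\pi_1,\dots,\pi_{14}$ have pairwise disjoint supports. To see this, apply the sunflower lemma of Erd\H{o}s and Rado \cite{ER} to the supports, and then the pigeonhole principle to the entries on the common part.

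\begin{lemma}\label{sun}
Let $y_1,\dots,y_\kappa$ be vectors with entries in $\N$ such that $|y_i|=\sigma\leq12$, $y_i^2=k+3$, and $y_i\cdot y_j=k$ for $i\neq j$. Then there is a vector $m$ with entries in $\N$, bounded above by one of the $y_i$, such that $m^2=k$ and $|m|=\sigma-3$. Moreover, for every $y$ with entries in $\N$ and $|y|\leq13$, there is a $y_i\neq y$ with $y\cdot m=y\cdot y_i$.
\end{lemma}

\begin{proof}
Renumber so that $y_i=m+\pi_i$ for $i\leq14$, as above. Then $m^2=k$ and $\pi_i^2=3$, so $|\pi_i|=3$. The support of $y$ misses the support of some $\pi_i$, and this $i$ has the required property.
\end{proof}

\section{Construction of the graphs}\label{construction}

We first rewrite the equations of $V$ in terms of geometric progressions. Call $\rho\in\C$ \textit{admissible} if $0,1,\rho,\rho^2,\rho^3$ are distinct.

\begin{definition}
A \textit{progression system} consists of a set $J$ of $N$ indices, three of which are named $0$, $1$ and $*$, and a list of $R$ \textit{relations}. A relation $r=(b;i,j,k)$ consists of four distinct indices, and its \textit{centre} $b=b(r)$ is $0$ or $*$. A \textit{solution} is a vector $\xi\in\C^J$ with $\xi_0=0$ and $\xi_1=1$ such that for each relation
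\[
\xi_i\neq\xi_b,\qquad \xi_j-\xi_b=\rho_r(\xi_i-\xi_b),\qquad \xi_k-\xi_b=\rho_r(\xi_j-\xi_b)
\]
with $\rho_r$ admissible. We call $\rho=(\rho_r)$ the \textit{ratio vector} of the solution.
\end{definition}

\begin{proposition}\label{encode}
From the equations of $V$ one can construct in polynomial time a progression system and Laurent polynomials $\Phi=(\Phi_1,\dots,\Phi_n)$ in the $\rho_r$ with the following properties.
\begin{enumerate}
\item[(a)] $V$ is the image under $\Phi$ of the set of ratio vectors of solutions.
\item[(b)] $\Phi$ maps $(\C\setminus\{0,1\})^R$ onto $\C^n$.
\item[(c)] Let $(x_j)\in\C\{t\}^J$. Suppose that for each relation $x_i\neq x_b$ and
\[
\lim_{t\to0}\frac{x_j-x_b}{x_i-x_b}=\lim_{t\to0}\frac{x_k-x_b}{x_j-x_b}=\rho_r
\]
with $\rho_r$ admissible. Then $\rho$ is the ratio vector of a solution.
\item[(d)] $R\geq\kappa$, and each of $0$ and $*$ occurs in a relation of which it is not the centre.
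\end{enumerate}
\end{proposition}

\begin{proof}
Fix a centre $b$ and put $y_i=\xi_i-\xi_b$. A \textit{product equation} with centre $b$ is a condition
\[
y_iy_j=y_ky_l\neq0,
\]
where $i,j,k,l$ differ from $b$ but need not be distinct. We express it by four new auxiliary indices $g,g',a,a'$ and the relations
\begin{equation}\label{gadget}
(b;i,g,a),\quad(b;k,g,a'),\quad(b;l,g',a),\quad(b;j,g',a').
\end{equation}
These give $y_iy_a=y_ky_{a'}$ and $y_ly_a=y_jy_{a'}$ with all factors non-zero, and hence the product equation. Conversely, if the product equation holds, a general choice of $y_a$ extends to a solution of (\ref{gadget}) with admissible ratios. It therefore suffices to write down product equations. We identify their indices, which we call \textit{main} indices, with the corresponding unknowns.

Multiplication and equality of non-zero numbers are product equations with centre $0$. We impose $\xi_*\xi_*=1\cdot1$. The only equations with centre $*$ will be of the form
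\begin{equation}\label{star}
(u'-\xi_*)(0-\xi_*)=(u-\xi_*)(1-\xi_*)\neq0.
\end{equation}
Any one of them forces $\xi_*=-1$, and then says that $u'=2u+1$ and $u\neq-1$. We introduce the constant $h=1/2$ by imposing $h'=2h+1$ and $hh'=1$. A sum $z=x+y$ is then expressed by
\[
ux=hy,\qquad u'=2u+1,\qquad z=xu'.
\]

By adding unknowns for intermediate results, write $V$ as the projection to the first $n$ coordinates of a set defined by equations $Y_a=1$, $Y_a+Y_b=Y_c$ and $Y_aY_b=Y_c$. Substitute $Y_a=U_a-S$. The equations become
\[
U_a=1+S,\qquad U_a+U_b=U_c+S,\qquad U_aU_b+S^2+S=S(U_a+U_b)+U_c.
\]
Both sides are built from $1$, $S$ and the $U_a$ by sums and products, so we can express these equations as above. Every solution of the resulting system gives a point of $V$. Conversely, start from a point of $V$ and let $S$ be real and large. Each main unknown other than $\xi_0$ and $\xi_*$ is asymptotic to a positive multiple of a power of $S$. It is therefore different from $0$ and $-1$, and we get a solution.

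Finally, for each main index $z\neq0$ we add the equation $z\cdot1=1\cdot z$ with centre $0$. Its first two relations $r,r'$ in (\ref{gadget}) give $z=\rho_{r'}/\rho_r$. In this way $U_a-S$ becomes a Laurent polynomial $\Phi_a$, and (a) holds. Since $S$ and the $U_a$ use disjoint pairs of relations, (b) holds too. We obtain (d) by repeating a relation if necessary.

In the situation of (c), the differences $x_i-x_b$ occurring in one product equation, including the auxiliary ones, all have the same order in $t$. The equations added last show that $x_z-x_0$ has the order of $x_1-x_0$ for every main index $z\neq0$. Each equation (\ref{star}) involves $x_0-x_*$. So all differences in all relations have this same order. Hence the limits $\xi_j=\lim(x_j-x_0)/(x_1-x_0)$ exist and form a solution with ratio vector $\rho$.
\end{proof}

Fix such a system, and put
\[
\ell_*=\kappa+2R+6,\qquad\ell_0=4R\ell_*.
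\]
To a relation $r=(b;i,j,k)$ we attach a set $A_r$ of $\ell_b$ \textit{arms}. Six of them are called \textit{tangent} arms, and are denoted by
\[
(i,0),\quad(i,1),\quad(j,1),\quad(j,2),\quad(k,2),\quad(k,3).
\]
For a tangent arm $\alpha$, the first entry is its \textit{index} $j(\alpha)\in J$ and the second is its \textit{position}. The other arms are called \textit{plain}, and have index $j(\alpha)=1$. We number the arms of all relations by $\alpha=1,\dots,\Lambda$, and put
\[
M=10N\Lambda,\qquad w_\alpha=(\Lambda+\alpha)M.
\]

Let $K$ be a cluster consisting of the following points.
\begin{enumerate}
\item The origin $p_1$ and the next points $p_2,\dots,p_N$ on the axis $y=0$. We denote the exceptional curve of $p_N$ by $F$.
\item For each relation $r$, a free point $q_{r1}$ of $F$ and the next two points $q_{r2},q_{r3}$ on $F$. The $q_{r1}$ are distinct. We denote the exceptional curve of $q_{r3}$ by $G_r$.
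\item For each $\alpha\in A_r$, a chain of successive free points starting on $G_r$. The chains are disjoint, except that the two arms of position $1$ share their first point, and so do the two arms of position $2$. Each chain has $3(N-1)$ points which belong to no other chain.
\item For each $\alpha$, a set $T_\alpha$ of $w_\alpha$ distinct free points on the exceptional curve of the last point of the chain.
\end{enumerate}
The terminal points are those in (4). We let $\Gamma$ be the graph of $X(K)$. For $\tau\in T_\alpha$ and $\alpha\in A_r$, the branch $C_\tau$ has multiplicity $3$ at $p_1,\dots,p_N$. It has multiplicity $1$ at $q_{r1},q_{r2},q_{r3}$, along the chain of $\alpha$, and at $\tau$.

The cycle $e_{p_1}$ has coefficients at most $3$ and meets every exceptional curve non-positively. After removing its terminal components, it still meets the curves of $E$ non-positively. Hence the fundamental cycle of $\Gamma$ has coefficients at most $3$.

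The weights $w_\alpha+1$ identify the arms in $\Gamma$. Choose a coordinate $c$ on $G_r$ which is $0$ on $F$ and $\infty$ on $E_{q_{r2}}$. Let $c_0,\dots,c_3$ be its values at the tangent arms of positions $0,\dots,3$. These are distinct and non-zero. The cross ratio $\rho_r(X)=c_1/c_0$ is an analytic invariant of $X=X(K)$, and we define
\[
\varphi(X)=\Phi(\rho(X)).
\]
By proposition \ref{encode}(b), $\varphi$ takes every value in $\C^n$.

The graph $\Gamma'$ has the following vertices and edges.
\begin{enumerate}
\item For $j\in J$, a vertex $D_j$ of weight $d_j+1$, where
\[
d_j=3\Lambda-3\sum_{r:\,b(r)=j}(|A_r|-1).
\]
\item For each arm $\alpha$, a vertex $B_\alpha$ of weight $w_\alpha+1$, joined to $D_{j(\alpha)}$.
\item For each tangent arm $\alpha$, a vertex $B'_\alpha$ of weight $2$, joined to $B_\alpha$.
\end{enumerate}

We also need a connected variant. Regard the axis $y=0$ as part of the exceptional curve of a point $o$ on a smooth surface, and take the $q_{r1}$ off its strict transform. Let $K^+$ consist of $o$, the points of $K$, and a set $T_0$ of $w_0=\Lambda M$ further free points on this curve. The graph $\Gamma^+$ of $X(K^+)$ is $\Gamma$ with one more vertex, of weight $1+N+w_0$, joined to $F$. The definition of $\varphi$ is unchanged. Let $\Gamma'^+$ be $\Gamma'$ with one more vertex, of the same weight $1+N+w_0$, joined to all the $D_j$.

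In $\Gamma'$ and $\Gamma'^+$ no weight is smaller than the valency, so the fundamental cycles are reduced. The numbers of vertices and the weights of all four graphs are polynomial in $N$ and $R$.

\section{The proof of the main theorem}

The proof rests on four lemmas. The first constructs a deformation from a solution. The second shows that the abstract graph $\Gamma'$ forces the incidences used in this construction. The last two turn these incidences back into a solution.

\begin{lemma}\label{exist}
Let $\rho$ be the ratio vector of a solution $\xi$. There is a singularity $X$ with graph $\Gamma$ and $\rho(X)=\rho$ which has a deformation with simultaneous resolution whose general fibre has exactly the singularities $\Gamma'$. The same holds for $\Gamma^+$ and $\Gamma'^+$.
\end{lemma}

\begin{proof}
We blow up sections in the trivial family of planes over the $t$-disc. Choose distinct numbers $a_j$, $j\in J$, and put $x_j=t^3(\xi_j+a_jt)$. Blow up the sections $(x_j,0)$ on the successive strict transforms of $y=0$. The result has a chart $(x,s)$ with
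\[
y=s\prod_{j}(x-x_j).
\]
For $t\neq0$ the exceptional curves are $D_j=\{x=x_j\}$. For $t=0$ we have $F=\{x=0\}$. Choose distinct non-zero numbers $s_r$, one for each relation.

Fix $r=(b;i,j,k)$. We work near $s=s_r$, and translate $s$ so that this point is $s=0$. The cubic
\[
f(u)=u^3-3u+2\,\frac{\rho_r+1}{\rho_r-1}
\]
has simple roots and critical points $\pm1$, and $f(-1)=\rho_rf(1)$. Put $P(s)=t^3f(s/t)$. Blow up the three sections given by the roots of $P$ on the successive strict transforms of $x=x_b$. We get a chart $(s,c)$ with $x-x_b=cP(s)$. In this chart $D_b$ is $c=0$. For $l\neq b$ and $t\neq0$, the curve $D_l$ is
\[
cf(u)=\eta_l(t),\qquad\text{where } u=s/t,\quad\eta_l(t)=\xi_l-\xi_b+(a_l-a_b)t.
\]
Put $c_\nu=\rho_r^\nu\,\eta_i(0)/f(-1)$ for $\nu=0,\dots,3$. These numbers are distinct and non-zero.

For a tangent arm $\alpha=(l,\nu)$ there is a unique $\theta\in\{-1,1\}$ with $\eta_l(0)/f(\theta)=c_\nu$. Two arms with the same position have opposite $\theta$. Choose a general number $\lambda_\alpha$. The function $\eta_l(t)/f(u)-\lambda_\alpha tu$ has a non-degenerate critical point near $\theta$. Its critical value $\gamma_\alpha(t)$ is holomorphic, and
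\begin{equation}\label{deriv}
\gamma_\alpha(0)=c_\nu,\qquad\dot\gamma_\alpha(0)=\frac{a_l-a_b}{f(\theta)}-\lambda_\alpha\theta.
\end{equation}
Let $L_\alpha$ be the line $c=\gamma_\alpha(t)+\lambda_\alpha s$. For $t\neq0$ it is simply tangent to $D_l$. For a plain arm, let $L_\alpha$ be a line on which $c$ is a general constant.

Near $s=0$ the line $L_\alpha$ misses $D_b$. It meets each other $D_{l'}$ in three points, counted with multiplicity, and their $u$-coordinates tend to the roots of $c(L_\alpha)f(u)=\eta_{l'}(0)$. Here $c(L_\alpha)$ is the value of $c$ on $L_\alpha$ at $s=t=0$. For plain arms these roots are simple. For a tangent arm, a tangency with $D_{l'}$ for all small $t$ would tend to some $\theta'=\pm1$, and (\ref{deriv}) would also hold for $(l',\theta')$. Since the $a_l$ are distinct and $\lambda_\alpha$ is general, this gives $(l',\theta')=(l,\theta)$. So there are no further tangencies.

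The lines of two arms $\alpha,\beta$ with the same position meet in a section whose $u$-coordinate tends to
\[
\frac{\dot\gamma_\alpha(0)-\dot\gamma_\beta(0)}{\lambda_\beta-\lambda_\alpha}.
\]
By (\ref{deriv}) this is a non-constant function of $(\lambda_\alpha,\lambda_\beta)$. Hence for $t\neq0$ the section lies on no exceptional curve. We blow up the two sections of this kind.

Next, for each $\alpha\in A_r$, we blow up on the successive strict transforms of $L_\alpha$ the $3(N-1)$ sections in which it meets the curves $D_l$, $l\neq b$. The point of tangency is taken twice. We order the sections so that the last lies on $D_{j(\alpha)}$, and so that for a tangent arm the last two come from the point of tangency. Finally we blow up $w_\alpha$ general disjoint sections of the last exceptional divisor.

Do this for every $r$. For $t=0$ we have blown up a cluster $K$ as in section \ref{construction}, and $\rho(X(K))=\rho$. For $t\neq0$, the points blown up on $D_j$ are three for each relation with centre $j$, and three for each arm of the other relations. Their number is $d_j$. The last point of the chain of $\alpha$ gives a curve $B_\alpha$, and for a tangent arm the preceding point gives a curve $B'_\alpha$. By (\ref{int}) these curves and the $D_j$ have graph $\Gamma'$. All other compact curves have classes of the form $e_p$.

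The curves of $\Gamma'$ satisfy (\ref{bal}) for the vectors $v^0_\tau$. Their limits at $t=0$ therefore contain no terminal curve, whereas each $e_p$ contains one. So a small neighbourhood of $E$ in the total space is a deformation of the minimal resolution of $X(K)$ whose general fibre has exactly the compact curves $\Gamma'$. It blows down to the required deformation.

For $\Gamma^+$ we use the same family, with $o$ and $T_0$ constant. The curve $E_o$ is given by $s=0$ in the first chart. It is present in every fibre, and for $t\neq0$ it meets each $D_j$ once.
\end{proof}

Now consider an arbitrary family $C_{\tau,t}$, $K_t$ as in theorem \ref{dJvS}, for a cluster $K$ as in section \ref{construction}. Assume that $\Gamma'$ is realized by balanced curves. If $E_p$ is one of them, we call $p$ its \textit{initial point} and write $\Pi(E_p)=\Pi(p)$.

\begin{lemma}\label{rigid}
In this situation the following hold.
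\begin{enumerate}
\item[(a)] The initial points of the $D_j$ are $N$ distinct proper points, and every $C_{\tau,t}$ has multiplicity $3$ at each of them.
\item[(b)] For each relation $r$, exactly three other points of $K_t$ lie on all the curves $C_{\tau,t}$ belonging to arms in $A_r$. They are simple points of these curves, they lie on no other $C_{\tau,t}$, and they belong to $\Pi(D_{b(r)})$.
\item[(c)] For each tangent arm $\alpha$, the set $\Pi(D_{j(\alpha)})$ contains two points which lie on the $C_{\tau,t}$ with $\tau\in T_\alpha$ and on no others. One of them is proximate to the other.
\end{enumerate}
\end{lemma}

\begin{proof}
All entries of the $v_\tau$ are at most $3$, since $C_\tau$ has multiplicity $3$.

\textbf{Step 1: The sets $T_\alpha$.} Fix $\alpha$ and $\tau_0\in T_\alpha$. By (\ref{gram}), the vectors $v_\tau-v_{\tau_0}$ with $\tau\in T_\alpha\setminus\{\tau_0\}$ have sum $0$, square $2$ and pairwise products $1$. So each is a difference of two basis vectors, and either all have the same positive term or all have the same negative term. The first case would give $|v_{\tau_0}|\geq w_\alpha-1$, which is false. Hence
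\[
v_\tau=v_\alpha+\varepsilon_\tau\qquad(\tau\in T_\alpha),
\]
where $v_\alpha$ has entries in $\N$ and the $\varepsilon_\tau$ are distinct basis vectors. Let $T'_\alpha\subset K_t$ be the corresponding set of $w_\alpha$ points.

By (\ref{gram}), the vector $v_\alpha$ and all $v_{\tau'}$ with $\tau'\notin T_\alpha$ are orthogonal to the differences of the $\varepsilon_\tau$. They are therefore constant on $T'_\alpha$, and they vanish there because their sums are less than $w_\alpha$. Call the points outside all the $T'_\alpha$ \textit{inner}. At each inner point some $v_\alpha$ is positive, so there are at most $\sum|v_\alpha|<M$ of them.

It follows from (\ref{bal}) that the initial point of a balanced curve $H$ is inner, and that $\Pi(H)$ contains each $T'_\alpha$ either entirely or not at all. Thus $\lfloor|\Pi(H)|/M\rfloor$ is the sum of $\Lambda+\alpha$ over the $\alpha$ with $T'_\alpha\subset\Pi(H)$. A sum of two such terms exceeds $2\Lambda$. We conclude that $\Pi(B_\alpha)=T'_\alpha$, and that $\Pi(D_j)$ and $\Pi(B'_\alpha)$ consist of inner points.

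\textbf{Step 2: The multiplicities at the inner points.} Put $\zeta_{\alpha\beta}=1$ if the distinct arms $\alpha,\beta$ share their first point in $K$, and $\zeta_{\alpha\beta}=0$ otherwise. Put $\zeta_\alpha=\sum_\beta\zeta_{\alpha\beta}\in\{0,1\}$. For $\alpha\in A_r$ and $\beta\neq\alpha$, (\ref{gram}) gives
\[
|v_\alpha|=6N+\zeta_\alpha,\qquad v_\alpha^2=12N+\zeta_\alpha,\qquad v_\alpha\cdot v_\beta=9N+3[\beta\in A_r]+\zeta_{\alpha\beta}.
\]
Let $j\neq0,*$, and let $p$ be the initial point of $D_j$. Then
\[
3\Lambda\geq\sum_\alpha v_\alpha(p)=\sum_{q\in\Pi(D_j)}\sum_\alpha v_\alpha(q)\geq d_j=3\Lambda.
\]
So $v_\alpha(p)=3$ for all $\alpha$. We call such a point a \textit{triple point}. Also, $\Pi(D_j)$ consists of three points for each $\alpha$, at which $v_\alpha$ is $1$ and all other $v_\beta$ vanish. By (\ref{int}) these $N-2$ sets $\Pi(D_j)$ are disjoint.

Delete the coordinates of these $N-2$ triple points and of these sets. The remaining vectors $y_\alpha$ satisfy
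\[
|y_\alpha|=12+\zeta_\alpha,\qquad y_\alpha^2=24+\zeta_\alpha,\qquad y_\alpha\cdot y_\beta=18+3[\beta\in A_r]+\zeta_{\alpha\beta}.
\]
Apply lemma \ref{sun} to $\kappa$ plain arms in $A_r$. We get a vector $m_r$ with
\[
|m_r|=9,\qquad m_r^2=21,\qquad m_r\cdot y_\beta=18+3[\beta\in A_r]\quad\text{for all }\beta.
\]
The last assertion of that lemma also gives $m_r\cdot m_{r'}=18$ for $r\neq r'$. Since $R\geq\kappa$, we can apply the lemma again, to $\kappa$ of the $m_r$. We get a vector $m$ with $|m|=6$ and $m^2=m\cdot m_r=18$ for all $r$. Its entries are at most $3$, and $\sum_pm(p)(3-m(p))=0$. So $m$ has two entries equal to $3$ and is zero elsewhere.

For $\alpha\in A_r$ write $y_\alpha=m+(m_r-m)+\pi_\alpha$. We have
\[
(m_r-m)^2=|m_r-m|=3,\qquad\pi_\alpha^2=|\pi_\alpha|=3+\zeta_\alpha.
\]
An integer vector whose square equals its sum has only entries $0$ and $1$. Furthermore
\[
(m_r-m)\cdot m_{r'}=0\ \ (r'\neq r),\qquad\pi_\alpha\cdot m_{r'}=0\ \ (\text{all }r'),\qquad\pi_\alpha\cdot\pi_\beta=\zeta_{\alpha\beta}\ \ (\beta\neq\alpha).
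\]
This determines all multiplicities. There are exactly $N$ triple points, and at all other inner points the multiplicities are $0$ or $1$. For each $r$, three of these other points lie on exactly the arms in $A_r$. We call them the \textit{base points} of $r$. A further $2R$ points lie on two arms each, and every remaining inner point lies on a single arm.

\textbf{Step 3: The proximities.} Let $\alpha$ be a tangent arm, and put $D=D_{j(\alpha)}$. Let $u$ and $u'$ be the initial points of $B_\alpha$ and $B'_\alpha$. By (\ref{bal}), $u$ lies only on the arm $\alpha$. From $B_\alpha\cdot B'_\alpha=B_\alpha\cdot D=1$, step 1 and (\ref{int}), we get $\Pi(B'_\alpha)=\{u\}$ and $u\in\Pi(D)$. In particular $u'$ has the same multiplicities as $u$. Now $B'_\alpha\cdot D=0$ gives $u'\in\Pi(D)$. This proves (c).

It also shows that $v_\alpha\geq2$ at the initial point of $D$, so this is a triple point. By proposition \ref{encode}(d) the argument applies to $D_0$ and $D_*$. Hence the $N$ triple points are the initial points of the $D_j$. Since $d_j>1$, (\ref{bal}) shows that no triple point lies in any $\Pi(D_j)$. A predecessor of a triple point is a triple point, so all of them are proper. This proves (a), and (\ref{int}) shows that all the $\Pi(D_j)$ are disjoint.

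Define the \textit{excess} of an inner point $q$ as $\sum_\alpha v_\alpha(q)-1$. By (\ref{bal}), the total excess of $\Pi(D_b)$ is $3\Lambda-d_b$. This equals the total excess of the base points of the relations with centre $b$. A base point with centre $0$ has excess $\ell_0-1$. All other non-triple inner points together have excess at most $3R(\ell_*-1)+2R<\ell_0-1$. So $\Pi(D_0)$ contains all base points with centre $0$, and $\Pi(D_*)$ contains none of them. Since $2R<\ell_*-1$, the same argument shows that $\Pi(D_*)$ contains all base points with centre $*$. This proves (b).
\end{proof}

The curves $C_{\tau,t}$ need not be lines in any chart, and the points of $K_t$ may collide at different speeds. The next lemma deals with both difficulties.

\begin{lemma}\label{crit}
Let $P_t(s)$ be a monic cubic whose roots and critical points are holomorphic in $t$ and vanish at $t=0$. Let $\gamma(s,t)$ be holomorphic with $\gamma(0,0)\neq0$, and let $0\neq\eta\in\C\{t\}$. Suppose that for $t\neq0$ the function $\gamma(s,t)P_t(s)-\eta(t)$ has a multiple zero $\sigma(t)$, and that $\sigma(t)\to0$. Then one of the two critical values $\omega(t)$ of $P_t$ satisfies $\eta/\omega\to\gamma(0,0)$.
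\end{lemma}

\begin{proof}
We have $P_t(\sigma)\neq0$ and $\eta/P_t(\sigma)\to\gamma(0,0)$. Let $\epsilon(t)>0$ be the distance from $\sigma$ to the nearest root of $P_t$. Then $\epsilon\to0$, and
\[
Q_t(u):=\frac{P_t(\sigma+\epsilon u)}{P_t(\sigma)}=\prod_{i=1}^3(1+h_iu),\qquad\max|h_i|=1.
\]
Since $\sigma$ is a multiple zero, $Q_t'(0)=-\epsilon\,\gamma_s(\sigma,t)/\gamma(\sigma,t)\to0$. The $Q_t$ form a bounded family, and every limit of them as $t\to0$ is non-constant and has a critical point at $0$. By Hurwitz's theorem $Q_t'$ has a zero $u_t$ with $u_t\to0$. Then $\sigma+\epsilon u_t$ is a critical point of $P_t$, and $Q_t(u_t)\to1$. So one of the two functions $\eta/\omega$ tends to $\gamma(0,0)$ along a sequence. As it is meromorphic, this is its limit.
\end{proof}

\begin{lemma}\label{necessary}
In the situation of lemma \ref{rigid}, $\rho(X(K))$ is the ratio vector of a solution.
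\end{lemma}

\begin{proof}
We blow up in the family first the $N$ triple points, and then the base points of each relation in an order compatible with being infinitely near. This is possible because a predecessor of a base point is a triple point or a base point of the same relation.

We claim that at $t=0$ these are the blow-ups of $p_1,\dots,p_N$ and of $q_{r1},q_{r2},q_{r3}$. Suppose that, up to some stage, the strict transform of each family $C_{\tau,t}$ has the strict transform of $C_\tau$ as its special fibre. The next section lies on one of these families, so it tends to the next point of the corresponding $C_\tau$. By lemma \ref{rigid} the multiplicities along the section are the same for $t=0$ and for $t\neq0$. So the hypothesis persists after the blow-up, and the claim follows.

After the first $N$ blow-ups we have a chart $(x,s)$, obtained by successive substitutions of the form $y\mapsto(y-y_j(t))/(x-x_j(t))$. Here $x_j$ and $y_j$ are holomorphic and vanish at $0$. The $x_j$ are distinct, because the triple points are proper and the sections lie in these charts. For $t\neq0$ we have $D_j=\{x=x_j\}$.

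Fix $r=(b;i,j,k)$, and translate $s$ so that it vanishes at $q_{r1}$. The base points of $r$ lie on the successive strict transforms of $D_b$. Blowing them up therefore gives a chart $(s,c)$ with
\[
x-x_b=cP_t(s),
\]
where $P_t$ is a monic cubic with $P_0=s^3$. For $t=0$, the function $c$ is a coordinate on $G_r$ as in section \ref{construction}.

Let $\alpha=(l,\nu)$ be a tangent arm of $r$, and let $\tau\in T_\alpha$. The strict transform of $C_\tau$ is transversal to $G_r$. So that of $C_{\tau,t}$ is a graph $c=\gamma(s,t)$ with $\gamma(0,0)=c_\nu$. By lemma \ref{rigid}(c) and Noether's formula, it meets $D_l$ with multiplicity at least $2$ at some point. Put $\eta_l=x_l-x_b$. Since $D_l$ is given by $cP_t(s)=\eta_l$, lemma \ref{crit} shows that the quotient of $\eta_l$ by one of the critical values of $P_t$ tends to $c_\nu$.

Let $\omega,\omega'$ be the two critical values. Since the $c_\nu$ are distinct, the pair
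\[
\Bigl\{\lim\frac{\eta_l}{\omega},\ \lim\frac{\eta_l}{\omega'}\Bigr\}
\]
equals $\{c_0,c_1\}$, $\{c_1,c_2\}$ and $\{c_2,c_3\}$ for $l=i$, $j$ and $k$ respectively. Choose the notation so that $\eta_i/\omega\to c_0$. Then $\omega/\omega'\to c_1/c_0=\rho_r$, so in each pair the second limit is $\rho_r$ times the first.

If $\eta_j/\omega\to c_2$, then $c_1=\rho_rc_2$, which gives the contradiction $c_2=c_0$. Hence $\eta_j/\omega\to c_1$ and $c_2=\rho_rc_1$. In the same way $\eta_k/\omega\to c_2$ and $c_3=\rho_rc_2$. So $\eta_j/\eta_i$ and $\eta_k/\eta_j$ tend to $\rho_r$, and $\rho_r$ is admissible because the $c_\nu=\rho_r^\nu c_0$ are distinct and non-zero. The lemma now follows from proposition \ref{encode}(c).
\end{proof}

The theorem in the introduction is contained in the following statement, together with the properties of the graphs noted in section \ref{construction}.

\begin{theorem}\label{main}
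If a singularity $X$ with graph $\Gamma$ is adjacent to $\Gamma'$, then $\varphi(X)\in V$. Conversely, for every $v\in V$ there is a singularity $X$ with graph $\Gamma$ and $\varphi(X)=v$ which is adjacent to $\Gamma'$ on the Artin component. Both statements also hold for $\Gamma^+$ and $\Gamma'^+$.
\end{theorem}

\begin{proof}
The existence statements follow from lemma \ref{exist} and proposition \ref{encode}(a). Suppose that $X$ has graph $\Gamma$ and is adjacent to $\Gamma'$. By section \ref{clusters} we may write $X=X(K)$. Theorem \ref{dJvS}, lemma \ref{necessary} and proposition \ref{encode}(a) then give $\varphi(X)\in V$.

It remains to treat $X=X(K^+)$ adjacent to $\Gamma'^+$. Apply theorem \ref{dJvS}. Step 1 in the proof of lemma \ref{rigid} remains valid with $\alpha=0,\dots,\Lambda$, because $|v_\tau|\leq9N+2$ and there are at most $(9N+1)\Lambda+1<M$ inner points. We have $|v_0|=1$, so $v_0$ is supported at a single point $o_t$. This point is proper, since a predecessor would also lie in the support of $v_0$. For $\alpha\geq1$ we have $v_\alpha(o_t)=v_\alpha\cdot v_0=3N$, which is the multiplicity of the corresponding branches at $o$.

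Let $H$ be the curve corresponding to the extra vertex of $\Gamma'^+$. By step 1, $\Pi(H)$ contains $T'_0$, so the initial point of $H$ is $o_t$. Hence the curves of $\Gamma'$ involve neither $o_t$ nor $T'_0$. Now blow up the section $o_t$. The branches are equimultiple along it. So the strict transforms of those with $\alpha\geq1$, together with the cluster $K_t\setminus(\{o_t\}\cup T'_0)$, form a family for $K$ which satisfies (\ref{gram}) and in which $\Gamma'$ is realized by balanced curves. Lemma \ref{necessary} applies, and again $\varphi(X)\in V$.
\end{proof}

\begin{corollary}
There are two rational surface singularities with the same graph, and a connected graph $\Gamma'$, such that the first is adjacent to $\Gamma'$ on the Artin component while the second is not adjacent to $\Gamma'$ at all.
\end{corollary}

\begin{proof}
Take $V=\{0\}\subset\C$, and recall that $\varphi$ takes every value.
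\end{proof}

\begin{corollary}
Solvability over $\C$ of polynomial equations with integer coefficients reduces in polynomial time to the following problem: given two connected rational graphs, decide whether some singularity with the first graph is adjacent to the second. The same holds for adjacency on the Artin component. Both problems are NP-hard, even if the weights are written in unary.
\end{corollary}

\begin{proof}
By theorem \ref{main}, either adjacency occurs for $(\Gamma^+,\Gamma'^+)$ if and only if $V\neq\emptyset$. Boolean satisfiability is a special case of the solvability problem.
\end{proof}

\begin{remark}
The bound $3$ on the fundamental cycle is obtained for the pair $(\Gamma,\Gamma')$, where the general fibre has several singular points. For connected $\Gamma'^+$ our construction gives only the bound $3N$. We do not know whether the theorem holds for fundamental cycles with coefficients at most $2$.
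\end{remark}

\end{document}
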